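\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short algebraic proof of the semistability of extensions of tangent sheaves on K-semistable log-Fano pairs}
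\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(S,\Delta)$ be a K-semistable log-Fano pair and put $L=-(K_S+\Delta)$. We give a short algebraic proof that the following sheaves are slope semistable with respect to $L$:
\begin{enumerate}
\item[(1)] the orbifold tangent sheaf $T_S(-\log\Delta)$;
\item[(2)] its extension by $\cO_S$ with class $\lambda c_1(L)$, for any $\lambda\in\bQ_{>0}$.
\end{enumerate}
For log smooth pairs this is a theorem of Chi Li, who used conical K\"ahler-Einstein metrics. We test K-semistability on divisors that are very singular along finitely many leaves of a destabilizing foliation. An elementary dimension count then gives the slope inequality with an error of one in the rank. Passing to products removes the error, and passing to cones gives (2). Li's companion theorem for log-Calabi-Yau pairs follows from the same constructions.
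\end{abstract}

\tableofcontents

\section{Introduction}

Two kinds of stability are attached to a Fano manifold: K-stability of the manifold, and slope stability of its tangent bundle. Both are algebraic, but the classical route from the first to the second is analytic. One solves the K\"ahler-Einstein equation and reads the solution as a Hermitian-Einstein metric. Tian \cite{Tia92} showed that this also works for the extension of the tangent bundle by the trivial bundle with class $c_1$, and Li \cite{Li18} carried the result over to pairs. The purpose of this note is to prove Li's theorem without solving any differential equation. We work over $\bC$.

\begin{defn}
Let $S$ be a normal projective variety and $\Delta=\sum_i\delta_i\Delta_i$ an effective $\bQ$-divisor such that $(S,\Delta)$ is log canonical. The pair is log-Fano if it is klt and $-(K_S+\Delta)$ is ample. It is log-Calabi-Yau if $K_S+\Delta\equiv0$.
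\end{defn}

\begin{thm}\label{thm-main}
Let $(S,\Delta)$ be a K-semistable log-Fano pair and $L=-(K_S+\Delta)$. Then $T_S(-\log\Delta)$ is slope semistable with respect to $L$. For every $\lambda\in\bQ_{>0}$, so is the extension
\[
0\longrightarrow\cO_S\longrightarrow\sE\longrightarrow T_S(-\log\Delta)\longrightarrow0
\]
with class $\lambda c_1(L)$.
\end{thm}

The log smooth case is \cite[Theorem 1.3]{Li18}. We allow singularities because our proof passes through cones. The same constructions give the following statement, whose log smooth case is \cite[Theorem 1.4]{Li18}.

\begin{thm}\label{thm-CY}
Let $(S,\Delta)$ be a log-Calabi-Yau pair and $L$ an ample $\bQ$-line bundle. Then $T_S(-\log\Delta)$ and its extension by $\cO_S$ with class $c_1(L)$ are slope semistable with respect to $L$.
\end{thm}

Li's proof of Theorem \ref{thm-main} rests on the Yau-Tian-Donaldson theorem for pairs and on the behavior of conical K\"ahler-Einstein metrics near the boundary. The analytic method was extended to singular varieties by Druel-Guenancia-P\u{a}un \cite{DGP24} and to singular K\"ahler-Einstein pairs by Dailly \cite{Dai26}. Li asked for an algebraic proof. For $\Delta=0$, such proofs were found very recently by Xu-Zhuang \cite{XZ26}, who show that $T_S$ is even polystable, and by Papazachariou \cite{Pap26}, who also treats the extension.

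Both of these papers start from a destabilizing foliation and push all the sheaves $\cO_S(-mK_S)$ down to the space of leaves. The Harder-Narasimhan filtrations of these direct images define a filtration of the anticanonical ring, for which one proves sharp bounds on the log canonical slope and on the $S$-invariant. The second bound is difficult. In \cite{XZ26} it comes from a new optimal Le Potier-Simpson theorem and a modified Harder-Narasimhan filtration, and in \cite{Pap26} from a long argument in positive characteristic.

Our main observation is that a sharp bound is not needed. Let $n=\dim S$, and write $d(\sF)$ for the orbifold degree of a saturated subsheaf $\sF\subset T_S$, normalized so that $d(T_S)=1$ (Definition \ref{defn-d}). Semistability means $d(\sF)\le\rk(\sF)/n$. It is enough to prove:

\begin{prop}\label{prop-weak}
If $(S,\Delta)$ is a K-semistable log-Fano pair of dimension $n$, then every saturated subsheaf $\sF\subset T_S$ satisfies
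\[
d(\sF)\le\frac{\rk(\sF)+1}{n}.
\]
\end{prop}

Indeed, passing to the $k$-fold product of $(S,\Delta)$ multiplies $\rk(\sF)$ and $n$ by $k$ and leaves $d(\sF)$ unchanged. For Proposition \ref{prop-weak} it suffices to filter $H^0(S,mL)$ by the order of vanishing along finitely many leaves. Schur's lemma bounds the average order from below (Lemma \ref{lem-count}), and K-semistability turns this into a klt divisor with large multiplicity along those leaves. Weak positivity, applied inside one fixed direct image sheaf, converts that multiplicity into the degree bound. Neither of the two sharp estimates above is used. On the other hand, we obtain no information about polystability.

Several parts of the argument are not new. The destabilizing foliation of a pair is treated as in Campana-P\u{a}un \cite{CP19}, where the first assertion of Theorem \ref{thm-CY} is essentially contained (see also \cite{GT16}). Like \cite{XZ26,Pap26}, we work with the curve class induced by $L^{n-1}$ on the space of leaves, and approximate it by complete intersections following Lehmann-Xiao \cite{LX19}. Proposition \ref{prop-jets} is a version of \cite[Theorem 1.7]{XZ26}, which is combined with weak positivity there as well. Counting sections by restriction to a hyperplane also appears in \cite{XZ26}, and our inequality \eqref{eq-schur} is a crude form of Green's restriction theorem \cite{Gre89}. The passage to the extension through iterated cones is due to \cite{Pap26}; pyramids are used in the same way for polytopes in \cite{FHK23}. What we add is the reduction to Proposition \ref{prop-weak} and its proof by means of finitely many leaves.

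The paper is arranged as follows. Section \ref{sec-orb} makes no use of K-stability. It attaches to an unstable orbifold tangent sheaf a fibration and a sheaf on its base, and bounds the slopes of that sheaf from above. Section \ref{sec-proof} gives the lower bound and proves the results stated above. Section \ref{sec-app} records the consequence for Chern numbers.

\section{Orbifold tangent sheaves and foliations}\label{sec-orb}

\subsection{General constructions}

In this section $(S,\Delta)$ is a projective log canonical pair of dimension $n$ and $L$ is an ample $\bQ$-line bundle. We normalize degrees by
\[
\deg D=\frac{D\cdot L^{n-1}}{L^n}.
\]
Subsets of codimension two do not affect slopes. We therefore describe sheaves only away from such subsets and extend them reflexively.

Let $\sA$ be the Atiyah sheaf of a Cartier multiple $L_0$ of $L$, that is, the sheaf of invariant vector fields on the associated $\bC^*$-bundle. It is an extension
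\[
0\longrightarrow\cO_S\longrightarrow\sA\longrightarrow T_S\longrightarrow0
\]
whose class is a nonzero multiple of $c_1(L)$. Let $\sV$ stand for $T_S$ or $\sA$. Sections of $\sV$ pair with $1$-forms through their image in $T_S$. Fix a finite Galois cover $\sigma:S'\to S$ with $S'$ normal and $\sigma^*\Delta$ integral. If $z_i$ is a local equation of $\Delta_i$, put
\[
\sV_\Delta=\bigl\{v\in\sigma^*\sV\;:\;\langle dz_i,v\rangle\in\cO_{S'}(-\delta_i\sigma^*\Delta_i)\text{ for all }i\bigr\}.
\]
For $\sV=T_S$ we write $T_\Delta$. Over a general point of $\Delta_i$ it is generated by $z_i^{\delta_i}\partial/\partial z_i$ and the remaining coordinate vector fields, so it is the orbifold tangent sheaf $T_S(-\log\Delta)$ on the cover $S'$. The sheaf $\sA_\Delta$ is the preimage of $T_\Delta$ in $\sigma^*\sA$. Rescaling an extension class does not change the middle term, so $\sA_\Delta\cong\sE$ for every $\lambda$. Semistability of these orbifold sheaves means semistability on $S'$ with respect to $\sigma^*L$. We normalize degrees on $S'$ so that $\deg\sigma^*D=\deg D$.

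\begin{defn}\label{defn-d}
Let $\sF\subset\sV$ be saturated. We call $\Delta_i$ tangent to $\sF$ if $dz_i:\sF\to\cO_{\Delta_i}$ is zero, and transverse to $\sF$ otherwise. Let $\Delta^{\sF}$ be the sum of $\delta_i\Delta_i$ over the transverse components, and set
\[
d(\sF)=\deg\bigl(c_1(\sF)-\Delta^{\sF}\bigr).
\]
\end{defn}

In particular $d(\sV)=-\deg(K_S+\Delta)$. The next lemma shows, among other things, that the choice of $\sigma$ is irrelevant.

\begin{lem}\label{lem-descent}
The sheaf $\sF_\Delta=\sigma^*\sF\cap\sV_\Delta$ has degree $d(\sF)$, and every term of the Harder-Narasimhan filtration of $\sV_\Delta$ is of this form. Hence $\sV_\Delta$ is semistable if and only if $d(\sF)/\rk\sF\le d(\sV)/\rk\sV$ for all nonzero saturated $\sF\subset\sV$.
\end{lem}

\begin{proof}
Over the generic point of $\Delta_i$, the quotient $\sigma^*\sF/\sF_\Delta$ is zero in the tangent case and is the structure sheaf of $\delta_i\sigma^*\Delta_i$ in the transverse case. This gives the degree. A term of the Harder-Narasimhan filtration is saturated and Galois invariant. It is thus determined by its generic fibre, which descends to $S$.
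\end{proof}

\subsection{The destabilizing foliation}

By a \emph{general curve} $C\subset S$ we mean the intersection of $n-1$ general members of a fixed, sufficiently large and divisible multiple of $L$. It misses any prescribed subset of codimension two. By the restriction theorem \cite{Fle84}, the Harder-Narasimhan filtration of a given sheaf restricts to that on $C$, and $\mu_{\min}$ is additive under tensor products. We also use the algebraicity criterion of Bogomolov-McQuillan (\cite{BM16}, \cite[Theorem 1]{KST07}): if a foliation is regular and ample along a complete curve in the smooth locus of $S$, then the leaves meeting that curve are algebraic.

\begin{lem}[cf. \cite{CP19}]\label{lem-foliation}
Suppose that $\mu_0:=d(T_S)/n\ge0$ and that $T_\Delta$ is not semistable. Then there is a saturated subsheaf $\sF\subset T_S$ of rank $0<r<n$ such that:
\begin{enumerate}
\item[(1)] $d(\sF)-\mu_0r$ is positive, and is the maximum of $d(\sG)-\mu_0\rk\sG$ over all saturated $\sG\subset T_S$;
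\item[(2)] $\sF|_C$ is ample for a general curve $C$;
\item[(3)] $\sF$ is the foliation by the fibres of a dominant rational map $f:S\dashrightarrow B$ with irreducible general fibre, where $B$ is projective of dimension $q=n-r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sF_\Delta$ be the term of the Harder-Narasimhan filtration of $T_\Delta$ with
\begin{equation}\label{eq-HN}
\mu_{\min}(\sF_\Delta)>\mu_0\ge\mu_{\max}(T_\Delta/\sF_\Delta).
\end{equation}
This choice gives (1). Since $\sF_\Delta\subset\sigma^*\sF$ has full rank, $\mu_{\min}(\sF)\ge\mu_{\min}(\sF_\Delta)>0$, which gives (2).

At the generic point of $\Delta_i$ we have $[\sF,\sF]\subset\sF+T_S(-\log\Delta_i)$. Indeed, in the transverse case the right side is all of $T_S$, and in the tangent case $\sF$ lies in the Lie subalgebra $T_S(-\log\Delta_i)$. There we also have $\sigma^*T_S(-\log\Delta_i)\subset T_\Delta$. Hence the $\cO_S$-linear bracket $\sF\otimes\sF\to T_S/\sF$ induces a map $\sF_\Delta\otimes\sF_\Delta\to T_\Delta/\sF_\Delta$. This map vanishes by \eqref{eq-HN}, because $2\mu_0\ge\mu_0$. So $\sF$ is a foliation. By (2) its general leaf is algebraic, which is (3).
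\end{proof}

\subsection{A direct image on the space of leaves}\label{sec-model}

We keep the situation of Lemma \ref{lem-foliation}. By flattening, we may blow up $B$ so that it is smooth and no prime divisor of $S$ is mapped into a subset of codimension two. Further blow-ups preserve the latter property. For a general curve $C$, the image $f(C)$ then misses any prescribed subset of codimension two in $B$. The class
\[
\gamma=\frac{f_*C}{L\cdot C}\in N_1(B)_\bR
\]
is movable, that is, nonnegative on pseudoeffective divisors.

A prime divisor of $S$ is transverse to $\sF$ exactly when it dominates $B$; the other ones are called vertical. Only finitely many vertical divisors lie in the support of $\Delta$ or in the non-smooth locus of $f$. We may assume that their images form a simple normal crossing divisor. Choose a Kawamata cover $\tau:Z\to B$, with $Z$ smooth, whose ramification indices over this divisor are sufficiently divisible. Resolving the main component of $S\times_BZ$ gives a smooth projective variety $Y$ and morphisms
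\[
\nu:Y\to S,\qquad\pi:Y\to Z,\qquad f\circ\nu=\tau\circ\pi.
\]
The fibres of $\pi$ are connected, and $\nu$ is generically finite of degree $e=\deg\tau$.

Write $K_Y+\Delta_Y=\nu^*(K_S+\Delta)$. We may assume that $\Delta_Y$ has simple normal crossing support. Its coefficients are at most $1$, and less than $1$ if $(S,\Delta)$ is klt \cite[Proposition 5.20]{KM98}. Let $\Gamma$ be the fractional part of $\Delta_Y$ plus the components of coefficient $1$ that dominate $Z$. Put
\begin{equation}\label{eq-N}
N=(\Gamma-\Delta_Y)-\pi^*K_Z=K_{Y/Z}+\Gamma-\nu^*(K_S+\Delta).
\end{equation}
The divisor $\Gamma-\Delta_Y$ is integral, and it is effective on the generic fibre of $\pi$. Therefore $\pi_*\cO_Y(N)\ne0$. To a nonzero subsheaf $\sU\subset\pi_*\cO_Y(N)$ we attach the class
\[
M(\sU)=\frac{\tau_*c_1(\sU)}{e\,\rk\sU}\in N^1(B)_\bR.
\]

\begin{prop}[{cf. \cite[Theorem 1.7]{XZ26}}]\label{prop-jets}
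Every nonzero $\sU\subset\pi_*\cO_Y(N)$ satisfies
\[
M(\sU)\cdot\gamma\le d(T_S)-d(\sF).
\]
\end{prop}

\begin{proof}
We first check that, over the complement of a subset of codimension two in $S$,
\begin{equation}\label{eq-local}
\pi\text{ is smooth},\qquad T_{Y/Z}=\nu^*\sF,\qquad\Gamma=\nu^*\Delta^{\sF}.
\end{equation}
At a general point of a divisor dominating $B$ this is clear, since $f$ is smooth there and $\nu$ is \'etale over it. At a general point of a vertical divisor $\{x=0\}$ there are analytic coordinates with $f(x,y,w)=(x^a,y)$ and $\tau(u,y)=(u^b,y)$, and $a$ divides $b$ by the choice of $\tau$. Then $(u,y,w)$ are coordinates on $Y$, with $x=u^{b/a}$ up to a root of unity. So $\pi$ is smooth, and both $T_{Y/Z}$ and $\nu^*\sF$ are spanned by the fields $\partial/\partial w$. If $\delta\ge0$ is the coefficient of $\{x=0\}$ in $\Delta$, then that of $\{u=0\}$ in $\Delta_Y$ is $1-(1-\delta)b/a$. This is an integer by the choice of $\tau$, so $\{u=0\}$ does not occur in $\Gamma$. This proves \eqref{eq-local}.

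Let $C$ be a general curve and $C_Y=\nu^{-1}(C)$. The map $C_Y\to C\times_BZ$ is birational, so $\pi_*C_Y=\tau^*f_*C$. Together with \eqref{eq-N} and \eqref{eq-local} this gives
\begin{equation}\label{eq-degrees}
\frac{\pi^*c_1(\sU)\cdot C_Y}{\rk\sU}=e\,(L\cdot C)\,M(\sU)\cdot\gamma,\qquad
N\cdot C_Y=e\,(L\cdot C)\bigl(d(T_S)-d(\sF)\bigr).
\end{equation}

On the smooth locus of $\pi$, let $J^l$ be the bundle of $l$-jets of sections of $\cO_Y(N)$ along the fibres. The general fibre is connected, so the Taylor map $\pi^*\sU\to J^l$ is generically injective for $l\gg0$. For general $C$, the sheaf $\sU$ is locally free along $\pi(C_Y)$, and the Taylor map restricts to an injection of sheaves on $C_Y$. The bundle $J^l(-N)$ is an iterated extension of the bundles $\Sym^i\Omega_{Y/Z}$, $0\le i\le l$. Their duals are nef on $C_Y$ because $\sF|_C$ is ample. Hence every subsheaf of $J^l(-N)|_{C_Y}$ has nonpositive degree, and the first number in \eqref{eq-degrees} is at most the second.
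\end{proof}

Lower bounds will come from Viehweg's weak positivity theorem \cite{Vie83}, in the logarithmic form due to Campana and Fujino. We need only its consequence for determinants.

\begin{thm}[{see \cite[Theorem D]{DM19}}]\label{thm-wp}
Let $\pi:Y\to Z$ be a surjective morphism of smooth projective varieties with connected fibres. Let $(Y,\Gamma)$ be log canonical and let $N\sim_\bQ K_{Y/Z}+\Gamma$ be an integral divisor. Then $\pi_*\cO_Y(N)$ is weakly positive. In particular its first Chern class is pseudoeffective.
\end{thm}

\begin{cor}\label{cor-wp}
Let $\pi$ be as in Theorem \ref{thm-wp}. Let $\Gamma$ be any effective $\bQ$-divisor on $Y$, with multiplier ideal $\cJ(\Gamma)$, and let $\Theta$ be a $\bQ$-divisor on $Z$. If $N\sim_\bQ K_{Y/Z}+\Gamma+\pi^*\Theta$ is integral and $\sU=\pi_*(\cO_Y(N)\otimes\cJ(\Gamma))$, then $c_1(\sU)-(\rk\sU)\Theta$ is pseudoeffective.
\end{cor}

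\begin{proof}
By the definition of $\cJ(\Gamma)$, a log resolution reduces us to the case where $(Y,\Gamma)$ is log smooth and $\lfloor\Gamma\rfloor=0$. On a Bloch-Gieseker cover $Z_1\to Z$, the divisor $\Theta$ becomes $\bQ$-linearly equivalent to an integral divisor \cite[Theorem 4.1.10]{Laz04}. If the cover is in general position, then $(Y,\Gamma)\times_ZZ_1$ is log smooth with the same coefficients, by Kleiman's transversality theorem. Theorem \ref{thm-wp}, flat base change and the projection formula show that the class in question is pseudoeffective on $Z_1$, hence on $Z$.
\end{proof}

\section{Proof of the semistability results}\label{sec-proof}

Until section \ref{sec-CY}, $(S,\Delta)$ is a log-Fano pair, $L=-(K_S+\Delta)$, and $m$ runs over sufficiently divisible integers. Put $N_m=h^0(S,mL)$. An $m$-basis type divisor is $\frac1{mN_m}$ times the sum of the divisors of the members of a basis of $H^0(S,mL)$. We use K-semistability only through the following three facts, all of which have algebraic proofs.

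\begin{thm}\label{thm-K}
Let $(S,\Delta)$ be a K-semistable log-Fano pair of dimension $n$.
\begin{enumerate}
\item[(1)] {\rm(\cite{FO18,BJ20}; see \cite{Xu25} for pairs)} If $0<c<1$ and $m\gg0$, then $(S,\Delta+cD_m)$ is klt for every $m$-basis type divisor $D_m$.
\item[(2)] {\rm(\cite{Zhu20})} The product of $(S,\Delta)$ with any K-semistable log-Fano pair is K-semistable.
\item[(3)] {\rm(\cite{LX20}; see \cite[Proposition 2.11]{LZ22})} Let $L\sim_\bQ(n+1)\beta L_0$ with $L_0$ Cartier and $0<\beta\le1$. Let $\bar S$ be the projective cone over $(S,L_0)$, with divisor at infinity $S_\infty$, and let $\bar\Delta$ be the cone over $\Delta$. Then $(\bar S,\bar\Delta+(1-\beta)S_\infty)$ is a K-semistable log-Fano pair. Its log anticanonical class is $(n+2)\beta S_\infty$.
\end{enumerate}
\end{thm}

\subsection{Divisors that are singular along many fibres}

\begin{lem}\label{lem-count}
Assume that $(S,\Delta)$ is K-semistable. Let $\tilde S\to S$ be a resolution and $g:\tilde S\to B'$ a morphism onto a smooth projective variety of dimension $q\ge1$. Let $H$ be very ample on $B'$, and let $k>(g^*H\cdot L^{n-1})/L^n$ be an integer. Let $\Sigma$ be the set of the $H^q$ common zeros of a general $q$-dimensional subspace $U\subset H^0(B',H)$.

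Then there is an effective $D\sim_\bQ L$ such that $(S,\Delta+D)$ is klt and the pull-back of $D$ has multiplicity at least
\[
s=\frac{q-1}{nk}
\]
at every point of $g^{-1}(\Sigma)$.
\end{lem}

\begin{proof}
For $q=1$ a general $D$ works, so let $q\ge2$. We omit pull-backs to $\tilde S$ from the notation. The subvariety $X=g^{-1}(\Sigma)$ is smooth of codimension $q$, and its ideal $I$ is generated by $U$. After trivializing $H$ near $\Sigma$ we have $I^l/I^{l+1}=\Sym^lU\otimes\cO_X$. Filter $H^0(S,mL)=H^0(\tilde S,mL)$ by the powers of $I$. The graded pieces are spaces of leading terms
\[
W_l\subset\Sym^lU\otimes H^0(X,mL),\qquad\sum_l\dim W_l=N_m.
\]
A basis compatible with the filtration gives an $m$-basis type divisor $D_m$ whose multiplicity along $X$ is at least
\[
s_m=\frac1{mN_m}\sum_ll\dim W_l.
\]

For $0\ne h\in U$ let $V_l(h)=(h\cdot\Sym^{l-1}U)\otimes H^0(X,mL)$, with $V_0(h)=0$. The leading term of a section divisible by $h$ is divisible by $h$. Hence
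\[
h^0(\tilde S,mL-H)\le\sum_l\dim\bigl(W_l\cap V_l(h)\bigr)\le\sum_l\tr\bigl(p_{W_l}\,p_{V_l(h)}\bigr),
\]
where $p$ denotes orthogonal projection for fixed Hermitian products on $U$ and $H^0(X,mL)$. The left side does not depend on $h$, so we may average over the unit sphere of $U$. The unitary group of $U$ acts irreducibly on $\Sym^lU$. By Schur's lemma the average of $p_{V_l(h)}$ is the scalar $\dim\Sym^{l-1}U/\dim\Sym^lU=l/(l+q-1)$. Using also the convexity of $1/(l+q-1)$, we get
\begin{equation}\label{eq-schur}
N_m-h^0(\tilde S,mL-H)\ge\sum_l\frac{q-1}{l+q-1}\dim W_l\ge\frac{(q-1)N_m}{ms_m+q-1}.
\end{equation}
The left side is at most the dimension of the space of sections of $mL$ on a fixed member of $|g^*H|$. As $L$ is nef, asymptotic Riemann-Roch shows that this dimension is
\[
\frac{nN_m}{m}\left(\frac{g^*H\cdot L^{n-1}}{L^n}+o(1)\right).
\]
It follows that $\liminf s_m>s$. Choose a rational $0<c<1$ with $cs_m\ge s$ for $m\gg0$. By Theorem \ref{thm-K}(1) and Bertini's theorem, we can take $D=cD_m+\frac{1-c}mD'$ with $m\gg0$ and $D'\in|mL|$ general.
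\end{proof}

We will apply this with $H^{q-1}$ almost proportional to $\gamma$. That such $H$ exist follows from \cite{LX19}. We include a direct proof, which uses Siu's inequality in the manner of \cite{BFJ09}.

\begin{lem}\label{lem-approx}
Let $\gamma$ be a movable curve class on a smooth projective variety $B$ of dimension $q\ge1$. There are birational morphisms $\phi_i:B_i\to B$ with $B_i$ smooth, very ample divisors $H_i$ on $B_i$, and integers $k_i\to\infty$ such that
\[
\phi_{i*}H_i\cdot\gamma<k_i,\qquad\frac{k_i}{H_i^q}\,\phi_{i*}(H_i^{q-1})\longrightarrow\gamma.
\]
\end{lem}

\begin{proof}
By adding a small complete intersection class and taking a diagonal sequence, we may assume that $\gamma$ is positive on all nonzero pseudoeffective classes. The pseudoeffective classes of degree $1$ on $\gamma$ then form a compact set. Let $\xi$ maximize the volume on it, and put $v=\vol(\xi)>0$. Choose big rational classes $\xi_i\to\xi$ with $\xi_i\cdot\gamma<1$. Fujita approximation \cite[Theorem 11.4.4]{Laz04} gives $\phi_i:B_i\to B$ and ample rational classes $h_i$ with $\phi_i^*\xi_i-h_i$ effective and $h_i^q\to v$.

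Fix a divisor $P$ on $B$, and an ample divisor $A$ such that $A\pm P$ and all $A-\xi_i$ are ample. Siu's inequality says that $\vol(a-b)\ge a^q-qa^{q-1}b$ for nef $a$ and $b$ \cite[Theorem 2.2.15]{Laz04}. With $a=h_i+t\phi_i^*(A+P)$ and $b=t\phi_i^*A$ it gives, for small $t>0$,
\[
\vol(\xi_i+tP)\ge h_i^q+qt\,P\cdot\phi_{i*}(h_i^{q-1})-O(t^2).
\]
The error is uniform in $i$, since it involves only products of nef classes that are bounded by $2\phi_i^*A$ in the pseudoeffective order. As $i\to\infty$ the left side tends to $\vol(\xi+tP)$, which is at most $v(1+tP\cdot\gamma)^q$ by the choice of $\xi$. Letting $t\to0$, we obtain $\limsup P\cdot\phi_{i*}(h_i^{q-1})\le v\,P\cdot\gamma$. The same holds for $-P$, so $\phi_{i*}(h_i^{q-1})\to v\gamma$. Take $H_i=k_ih_i$ with $k_i$ large and divisible.
\end{proof}

\subsection{Semistability up to an error of one in the rank}

\begin{proof}[Proof of Proposition \ref{prop-weak}]
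Here $d(T_S)=1$. We may assume that $T_\Delta$ is not semistable. By Lemma \ref{lem-foliation}(1) it suffices to treat the foliation $\sF$ of that lemma, for which the claim reads $1-d(\sF)\ge(q-1)/n$. We use the notation of section \ref{sec-model}.

\medskip\noindent
{\bf Step 1:} {\it A bounded set of classes.}
Fix an embedding $\pi_*\cO_Y(N)\subset\cO_Z(A)^{\oplus\rho}$ with $A$ ample. Consider the nonzero subsheaves $\sU\subset\pi_*\cO_Y(N)$ with $c_1(\sU)$ pseudoeffective; Step 3 shows that there are some. For each of them $(\rk\sU)A-c_1(\sU)$ is effective, so the classes $M(\sU)$ form a bounded set. Therefore
\[
\Phi(\alpha)=\sup_{\sU}M(\sU)\cdot\alpha
\]
is a continuous function of $\alpha\in N_1(B)_\bR$. Proposition \ref{prop-jets} gives $\Phi(\gamma)\le1-d(\sF)$. It remains to prove $\Phi(\gamma)\ge(q-1)/n$.

\medskip\noindent
{\bf Step 2:} {\it Choice of the leaves.}
Let $(\phi:B'\to B,\,H,\,k)$ be one term of the sequence in Lemma \ref{lem-approx}, and put $\alpha=\phi_*(H^{q-1})$. Resolve $S\dashrightarrow B'$ to a morphism $g:\tilde S\to B'$. Since $\phi$ is an isomorphism over a neighborhood of $f(C)$, we have $(g^*H\cdot L^{n-1})/L^n=\phi_*H\cdot\gamma<k$. Let $U$, $\Sigma$, $s$ and $D$ be as in Lemma \ref{lem-count}.

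As $U$ is general, we can require $\Sigma$ to lie in any dense open set chosen in advance. We regard $\Sigma$ as a subset of $B$ over which $\tau$ is \'etale, so that $\Sigma_Z=\tau^{-1}(\Sigma)$ consists of $eH^q$ points. We may assume that, near $\Sigma_Z$, the map $\pi$ is smooth and $\pi_*\cO_Y(N)$ is locally free and commutes with base change. We may also assume that $Y\dashrightarrow\tilde S$ is defined at the generic point of each fibre over $\Sigma_Z$. Then $\nu^*D$ has multiplicity at least $s$ along these fibres.

Let $\psi:\hat Z\to Z$ be the blow-up of $\Sigma_Z$, with exceptional divisor $E=\sum_zE_z$. We claim that for $P\in N^1(Z)_\bR$ and real numbers $c_z$,
\begin{equation}\label{eq-bezout}
\psi^*P-\sum_zc_zE_z\ \text{ pseudoeffective}\quad\Longrightarrow\quad\sum_z\max(c_z,0)\le\tau_*P\cdot\alpha.
\end{equation}
By continuity it suffices to show that $\sum_z\mult_zP\le P\cdot\tau^*\alpha$ for an effective divisor $P$. The curve cut out by $q-1$ general members of $U$ gives an effective cycle of class $\tau^*\alpha$ through all points of $\Sigma_Z$. It has no component in $P$, because the base locus of $U$ is finite. The claim follows.

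\medskip\noindent
{\bf Step 3:} {\it A subsheaf of large degree.}
Let $\hat Y=Y\times_Z\hat Z$, with projections $\chi:\hat Y\to Y$ and $\hat\pi:\hat Y\to\hat Z$. This is the blow-up of $Y$ along the smooth fibres over $\Sigma_Z$, and $K_{\hat Y/\hat Z}=\chi^*K_{Y/Z}$. The divisor $\hat\Gamma=\chi^*(\Gamma+\nu^*D)-s\hat\pi^*E$ is effective by Step 2, and \eqref{eq-N} gives
\[
\chi^*N\sim_\bQ K_{\hat Y/\hat Z}+\hat\Gamma+\hat\pi^*(sE).
\]
Consider
\[
\hat\sU=\hat\pi_*\bigl(\cO_{\hat Y}(\chi^*N)\otimes\cJ(\hat\Gamma)\bigr)\subset\psi^*\pi_*\cO_Y(N)\subset\cO_{\hat Z}(\psi^*A)^{\oplus\rho}.
\]
Since $(S,\Delta+D)$ is klt, all discrepancies of $(Y,\Delta_Y+\nu^*D)$ are greater than $-1$. This says that the ideal of the effective divisor $\Gamma-\Delta_Y$ is contained in $\cJ(\Gamma+\nu^*D)$. The canonical section of $\cO_Y(\Gamma-\Delta_Y)$ therefore gives a nonzero element of the generic fibre of $\hat\sU$. So $j=\rk\hat\sU$ satisfies $1\le j\le\rho$.

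Put $\sU=\psi_*\hat\sU\subset\pi_*\cO_Y(N)$ and $P=c_1(\sU)$. Then $c_1(\hat\sU)=\psi^*P+\sum_za_zE_z$ with integers $a_z$. The two classes
\[
\psi^*P-\sum_z(js-a_z)E_z,\qquad\psi^*(jA-P)-\sum_za_zE_z
\]
are pseudoeffective: the first by Corollary \ref{cor-wp}, and the second by the embedding of $\hat\sU$. In particular $P$ is pseudoeffective. As the $a_z$ are integers, \eqref{eq-bezout} for the second class shows that $a_z>0$ for at most $\rho\,\tau_*A\cdot\alpha$ points $z$. At all other points $js-a_z\ge js$, so \eqref{eq-bezout} for the first class gives
\[
\tau_*P\cdot\alpha\ge js\,\bigl(eH^q-\rho\,\tau_*A\cdot\alpha\bigr).
\]
Multiply by $k/(jeH^q)$ and set $\gamma'=k\alpha/H^q$. Since $ks=(q-1)/n$, we obtain
\[
\Phi(\gamma')\ge M(\sU)\cdot\gamma'\ge\frac{q-1}n\left(1-\frac{\rho\,\tau_*A\cdot\gamma'}{ek}\right).
\]
Along the sequence of Lemma \ref{lem-approx} we have $\gamma'\to\gamma$ and $k\to\infty$, while $\rho$, $A$ and $e$ stay fixed. Hence $\Phi(\gamma)\ge(q-1)/n$.
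\end{proof}

\subsection{Log-Fano case}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We verify the criterion of Lemma \ref{lem-descent}, first for $T_S$ and then for $\sA$.

\medskip\noindent
{\bf Step 1:} {\it Products.}
Let $\sF\subset T_S$ be saturated of rank $r$. The pair $(S^k,\sum_ip_i^*\Delta)$ is K-semistable by Theorem \ref{thm-K}(2), and its log anticanonical class is $\sum_ip_i^*L$. For a divisor $D$ on $S$, the degree of $\sum_ip_i^*D$ is a constant multiple of $\deg D$, and the case $D=L$ shows that the constant is $1$. So the saturated subsheaf $\bigoplus_ip_i^*\sF\subset T_{S^k}$, which has rank $kr$, has orbifold degree $d(\sF)$. Proposition \ref{prop-weak} gives $d(\sF)\le(kr+1)/(kn)$. Letting $k\to\infty$, we get
\begin{equation}\label{eq-sharp}
d(\sF)\le\frac rn.
\end{equation}
This proves the first assertion for every K-semistable log-Fano pair.

\medskip\noindent
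{\bf Step 2:} {\it Cones} (cf. \cite[Section 5]{Pap26}).
Choose $L_0$ so divisible that its section ring $R$ is generated in degree one and $L\sim_\bQ(n+1)\beta L_0$ with $\beta\le1$. For $k\ge2$ let $S_k={\rm Proj}\,R[x_1,\dots,x_k]$ be the $k$-fold iterated projective cone. Give it the boundary consisting of the cone over $\Delta$ and $(1-\beta)\sum_i\{x_i=0\}$. By Theorem \ref{thm-K}(3), applied $k$ times, this is a K-semistable log-Fano pair of dimension $n+k$, with log anticanonical class $(n+k+1)\beta\,\cO(1)$. Taking cones preserves projective degrees. In our normalization the cone over a divisor $D\subset S$ therefore has degree $\frac{n+1}{n+k+1}\deg D$.

The vertex of $S_k$ has codimension $n+1\ge2$, and its complement is the total space of $p:L_0^{\oplus k}\to S$. The diagonal action of $\sA$ on $L_0^{\oplus k}$ defines a map $p^*\sA\to T_{S_k}$. In a local trivialization $\sA=T_S\oplus\cO_S$, it is
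\[
(v,a)\longmapsto v+a\sum_ix_i\frac{\partial}{\partial x_i}.
\]
This is the inclusion of a subbundle away from the zero section, which has codimension $k\ge2$. So a saturated subsheaf $\sG\subset\sA$ of rank $r$ gives a saturated subsheaf $p^*\sG\subset T_{S_k}$ of the same rank. Every $\{x_i=0\}$ is tangent to $p^*\sG$, and the cone over $\Delta_i$ is transverse to $p^*\sG$ exactly when $\Delta_i$ is transverse to $\sG$. Now \eqref{eq-sharp} on $S_k$ reads
\[
\frac{n+1}{n+k+1}\,d(\sG)=d(p^*\sG)\le\frac r{n+k}.
\]
Letting $k\to\infty$ gives $d(\sG)\le r/(n+1)$. Since $d(\sA)=1$ and $\rk\sA=n+1$, the sheaf $\sE\cong\sA_\Delta$ is semistable.
\end{proof}

\subsection{Log Calabi-Yau case}\label{sec-CY}

\begin{proof}[Proof of Theorem \ref{thm-CY}]
Now $d(T_S)=0$. Suppose that $T_\Delta$ is not semistable. Lemma \ref{lem-foliation} gives a foliation with $d(\sF)>0$, to which we apply section \ref{sec-model}. For a log canonical pair, $K_S+\Delta\equiv0$ implies $K_S+\Delta\sim_\bQ0$ \cite{Gon13}. So $N\sim_\bQ K_{Y/Z}+\Gamma$ by \eqref{eq-N}. For $\sU=\pi_*\cO_Y(N)$, Theorem \ref{thm-wp} and Proposition \ref{prop-jets} give
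\[
0\le M(\sU)\cdot\gamma\le-d(\sF)<0,
\]
a contradiction. Thus $T_\Delta$ is semistable. So is $\sA_\Delta$, being an extension of two semistable sheaves of slope zero.
\end{proof}

\section{Application}\label{sec-app}

The Miyaoka-Yau type inequality of \cite{Li18} now has an algebraic proof, by the same deduction as in that paper.

\begin{cor}
Let $(S,\Delta)$ be a log smooth K-semistable log-Fano pair of dimension $n\ge2$, and let $c_i(S,\Delta)$ be the Chern classes of its orbifold tangent sheaf. Then
\[
\bigl(2(n+1)c_2(S,\Delta)-n\,c_1(S,\Delta)^2\bigr)\cdot(-K_S-\Delta)^{n-2}\ge0.
\]
\end{cor}

\begin{proof}
Take for $\sigma$ a Kawamata cover. Then $S'$ is smooth and $\sA_\Delta$ is a vector bundle of rank $n+1$ with the same Chern classes as $T_\Delta$. It is semistable by Theorem \ref{thm-main}, and the assertion is its Bogomolov-Gieseker inequality.
\end{proof}

\end{document}
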